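# A short proof of the Ghosh–Ramachandran theorem on components of lemniscates, for all compact sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh and Ramachandran showed how the capacity of a compact set $K$ governs the largest number of components of $\{|p|<1\}$, for monic polynomials $p$ with zeros in $K$. We prove their theorems by two short deterministic arguments: the maximum principle for the upper bound, and one extremal configuration for the lower bounds. No regularity of $K$ is needed, so the two extensions they conjectured also follow. We then show that the maximal number of components, divided by the degree, always converges, and we identify the limit.

## 1. Introduction

Let $K\subset\mathbb C$ be compact, with logarithmic capacity $c=c(K)>0$ and diameter $D$. Let $\mathscr P_n(K)$ be the set of monic polynomials of degree $n$ with all zeros in $K$. By the maximum principle, each component of $\Lambda_p=\{z:|p(z)|<1\}$ contains a zero of $p$. Let $\mathscr C_n(K)\le n$ be the largest number of components of $\Lambda_p$ for $p\in\mathscr P_n(K)$, and put
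$$m(K)=\liminf_{n\to\infty}\frac{\mathscr C_n(K)}n,\qquad M(K)=\limsup_{n\to\infty}\frac{\mathscr C_n(K)}n .$$

**Theorem 1.** *For every such $K$:*

* **(a)** *If $c<1$, then $M(K)<1$. If moreover $D>1$, then $M(K)\le \dfrac{\log D}{\log(D/c)}$.*
* **(b)** *If $c>1/2$, then $m(K)>0$.*
* **(c)** *If $D\le1$, and in particular if $K$ is connected and $c\le1/4$, then $\mathscr C_n(K)=1$ for all $n$.*
* **(d)** *If $c>1$, then $\mathscr C_n(K)=n$ for all large $n$.*
* **(e)** *If $c=1$, then $m(K)=M(K)=1$.*

### Previous results

Erdős, Herzog and Piranian [1, Problem 6] asked whether $c<1$ implies $M(K)<1$. Ghosh and Ramachandran [2] answered this question, and theirs are the best results and the only proofs that I know of. Their Theorems 2.1, 2.2 and 2.4 give:

* part (a), without an explicit bound;
* part (b), for closed Jordan domains and $C^2$ arcs with $c<1$;
* part (c), for connected $K$ with $c\le 1/4$;
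* part (d), if $K$ is connected or its equilibrium measure satisfies $\nu(B(z,r))\le Cr^\epsilon$;
* in place of (e), the weaker conclusion $1/2\le m(K)\le M(K)=1$, for closed Jordan domains with $C^2$ boundary.

They also treat two special families of capacity one (see Section 4). They conjectured that (d) holds for all $K$, and that $M(K)=1$ whenever $c=1$. For the related problem of minimizing the *area* of $\Lambda_p$, regularity assumptions were recently removed in [3] and [6].

### What is new

Theorem 1 contains the three theorems of [2] and proves both conjectures. It improves $m(K)\ge1/2$ to $m(K)=1$ at capacity one, and its bound in (a) is sharp. The main point, however, is the proof.

| Part | Tools in [2] | Tools here |
|---|---|---|
| (a) | Weak limits of measures, principle of descent | Maximum principle, transfinite diameter |
| (c) | Critical points, Gauss–Lucas theorem | Convexity of distance |
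| (b) | Random polynomials, Berry–Esseen theorem, equilibrium measure of smooth arcs, bounds on higher derivatives | Lemma 2 |
| (d) | A theorem of Krishnapur, Lundberg and Ramachandran on random lemniscates, Pommerenke's derivative inequality, Kövari–Pommerenke spacing theorem | Lemma 2 |
| (e) | Faber asymptotics, a construction from [1], Tao's theorem on Sendov's conjecture, Berry–Esseen theorem | Lemma 2 |

Lemma 2 is proved from scratch. It uses two ideas found in [2]: Fekete polynomials have large derivatives at their zeros, and a factor $(z-a)^k$ can enlarge a polynomial near its other zeros. Weighted Fekete points are classical [5, Chapter III].

There are two new steps in the lower bounds. First, we *impose* separation of the points as a constraint in the extremal problem, so no spacing theorem is needed. Second, at capacity one we put the multiple zero $a$ in the support of the equilibrium measure. The polynomial is then exponentially small near $a$, which forces it to be exponentially large somewhere else on $K$.

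### Standard facts

Write $B(z,r)$ for an open disc. A finite compactly supported measure $\nu$ has *finite energy* if $\log|z-w|$ is $\nu\times\nu$-integrable. Such a measure has no atoms. For compact $L$, the number $\log c(L)$ is the supremum of $\iint\log|z-w|\,d\nu\,d\nu$ over probability measures on $L$. If $c(L)>0$, the supremum is attained by the equilibrium measure $\nu_L$, which has finite energy.

The proof of Theorem 1 uses only the following textbook facts.

* **(F1) Fekete–Szegő** [4, Theorem 5.5.2]. Define $d_s$ by $d_s^{\,s(s-1)}=\max\prod_{i\ne j}|z_i-z_j|$, the maximum being over $z_1,\dots,z_s\in K$. Then $d_s\to c$.
* **(F2) Frostman** [4, Theorem 3.3.4]. If $c(L)>0$, then $U_L(z):=\int\log|z-w|\,d\nu_L(w)\ge\log c(L)$ for every $z\in\mathbb C$.
* **(F3)** [4, Theorems 5.3.2 and 5.3.4]. We have $c(L)\le\frac12\operatorname{diam}L$. If $L$ is connected, then $c(L)\ge\frac14\operatorname{diam}L$.

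## 2. Upper bounds

**Proof of (c).** If $K$ is connected and $c\le1/4$, then $D\le1$ by (F3). So let $D\le 1$, and let $z$ lie on the segment joining two zeros of $p\in\mathscr P_n(K)$. By convexity, $z$ is within distance $1$ of every zero. It is also within distance $1/2$ of an endpoint of the segment. Hence $|p(z)|\le1/2$. All zeros therefore lie in one component, and $\Lambda_p$ is connected. ∎

**Proof of (a).** We may assume $M:=M(K)>0$, so $D>1$ by (c). Let $p\in\mathscr P_n(K)$ be such that $\Lambda_p$ has $s=\mathscr C_n(K)\ge 2$ components $\Omega_1,\dots,\Omega_s$. Choose a zero $z_j\in\Omega_j$ for each $j$. Write $p=f_jg_j$, where the monic factor $f_j$, of degree $n_j$, collects the zeros in $\Omega_j$. Thus $\sum n_j=n$.

On $\partial\Omega_j$ we have $|p|=1$. So each boundary point is within distance $1$ of some zero, and hence within $D+1$ of all zeros. It follows that $|1/g_j|=|f_j|\le(D+1)^{n_j}$ on $\partial\Omega_j$. Since $g_j$ has no zeros in $\overline{\Omega}_j$, the maximum principle for $1/g_j$ gives
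$$(D+1)^{-n_j}\le|g_j(z_j)|\le D^{\,n-s}\prod_{i\le s,\ i\ne j}|z_j-z_i| .$$
Multiplying over $j$, we obtain
$$(D+1)^{-n}\le D^{\,s(n-s)}\,d_s^{\,s(s-1)} .$$
Take logarithms, divide by $ns$, and let $n\to\infty$ along a sequence with $s/n\to M$. By (F1),
$$0\le(1-M)\log D+M\log c,$$
that is, $M\le\log D/\log(D/c)<1$. ∎

## 3. Lower bounds

Write $\log^{\pm}x=\max(\pm\log x,0)$.

**Lemma 2.** *Fix a probability measure $\nu$ of finite energy on $K$, a point $a\in K$, and $\varepsilon>0$. The following holds for all sufficiently large $n$. If $0\le k<n$ and*
$$\int\log^+|P|\,d\nu\ge\varepsilon n\quad\text{for every }P\in\mathscr P_{n-1}(K)\text{ divisible by }(z-a)^k, \tag{1}$$
*then $\mathscr C_n(K)\ge n-k$.*

**Proof.** Put $s=n-k$, $\delta=e^{-\varepsilon n/3}$ and $A=\log(D+1)$. Fix $\eta\in(0,1/2)$ with $2\eta A\le\varepsilon/3$.

*Step 1: there is room for separated points.* Let
$$E=\{z\in K:\ |z-a|\ge\delta,\ \ \nu(B(z,\delta))\le\eta/n\}.$$
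This set is compact, since $z\mapsto\nu(B(z,\delta))$ is lower semicontinuous. By Markov's inequality and finiteness of the energy,
$$\nu\Big\{z:\nu(B(z,\delta))>\frac\eta n\Big\}\le\frac n\eta\iint_{|z-w|<\delta}d\nu\,d\nu\le\frac3{\varepsilon\eta}\iint_{|z-w|<\delta}\log\frac1{|z-w|}\,d\nu\,d\nu\longrightarrow0 .$$
Also $\nu(B(a,\delta))\to0$. Hence $\nu(E)\ge1-\eta$ for large $n$, and consequently
$$\nu\Big(E\setminus\bigcup_{w\in S}B(w,\delta)\Big)\ge1-2\eta>0\qquad\text{whenever }S\subset E,\ |S|\le n. \tag{2}$$

*Step 2: take an extremal configuration.* Call $(z_1,\dots,z_s)\in E^s$ *admissible* if $|z_i-z_j|\ge\delta$ for $i\ne j$. By (2), an admissible tuple can be chosen one point at a time. By compactness, some admissible tuple maximizes the positive quantity
$$W=\prod_{i<j}|z_i-z_j|\ \prod_i|z_i-a|^k .$$
For this tuple, set
$$p(z)=(z-a)^k\prod_{i=1}^s(z-z_i)\in\mathscr P_n(K).$$

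Fix $j$, and let $P(z)=p(z)/(z-z_j)$ and $F=E\setminus\bigcup_{i\ne j}B(z_i,\delta)$. Replacing $z_j$ by any $z\in F$ preserves admissibility and multiplies $W$ by $|P(z)/P(z_j)|$. Hence $|P|\le|P(z_j)|$ on $F$. The rest of $K$ has measure at most $2\eta$ by (2), and $\log^+|P|\le An$ there. So (1) gives
$$\varepsilon n\le\log^+|P(z_j)|+2\eta An\le\log^+|P(z_j)|+\varepsilon n/3 .$$
Thus $|P(z_j)|\ge\delta^{-2}$.

*Step 3: each $z_j$ has its own component.* Every zero $w$ of $P$ satisfies $|z_j-w|\ge\delta$. On the circle $|z-z_j|=\delta/n$ we therefore have $|z-w|\ge(1-1/n)|z_j-w|$. For large $n$ this gives
$$|p(z)|\ge\frac\delta n\Big(1-\frac1n\Big)^{n-1}|P(z_j)|\ge\frac{e^{\varepsilon n/3}}{en}>1$$
on the circle. The component of $\Lambda_p$ containing $z_j$ lies inside this circle, so it contains no other $z_i$. Hence $\Lambda_p$ has at least $s$ components. ∎

To verify (1), let $L\subset K$ be compact with $c(L)>0$. Apply (F2) to the linear factors of $P(z)/(z-a)^k$. This shows that every $P\in\mathscr P_{n-1}(K)$ divisible by $(z-a)^k$ satisfies
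$$\int\log^+|P|\,d\nu_L\ \ge\ \int\log|P|\,d\nu_L\ \ge\ k\,U_L(a)+(n-1-k)\log c(L). \tag{3}$$

**Proof of (d).** Take $L=K$, $k=0$ and any $a\in K$. By (3), condition (1) holds for $n\ge2$, with $\nu=\nu_K$ and $\varepsilon=\frac12\log c$. Lemma 2 gives $\mathscr C_n(K)=n$ for large $n$. ∎

**Proof of (e).** Fix $\tau\in(0,1)$ and $a\in\operatorname{supp}\nu_K$, and take $k=\lceil\tau n\rceil$. Choose $\rho\in(0,1)$ with $\rho^\tau(D+1)\le1/e$. Every $P$ as in (1) satisfies
$$|P|\le\rho^{\tau n}(D+1)^n\le e^{-n}\quad\text{on }K\cap B(a,\rho).$$
But $\int\log|P|\,d\nu_K\ge0$ by (3) and (F2), since $c=1$. Therefore
$$\int\log^+|P|\,d\nu_K\ge\int\log^-|P|\,d\nu_K\ge n\,\nu_K(B(a,\rho)).$$
Lemma 2, with $\varepsilon=\nu_K(B(a,\rho))>0$, gives $m(K)\ge1-\tau$. Let $\tau\to0$. ∎

**Proof of (b).** For $\tau\in(0,1)$ and $k=\lceil\tau n\rceil$, the right side of (3) is $n\big(\tau U_L(a)+(1-\tau)\log c(L)\big)+O(1)$. So Lemma 2 shows that
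$$\tau\,U_L(a)+(1-\tau)\log c(L)>0\quad\Longrightarrow\quad m(K)\ge1-\tau. \tag{4}$$
Since $\tau$ may be close to $1$, it suffices to find $a\in K$ and $L\subset K$ with $c(L)>0$ and $U_L(a)>0$.

The support of $\nu_K$ has capacity $c>1/2$. By (F3), it contains points $a,b$ with $|a-b|>1$. Let $L=K\cap\overline{B(b,r)}$, where $0<r<|a-b|-1$. The restriction of $\nu_K$ to $L$ is nonzero and has finite energy, so $c(L)>0$. Finally, $U_L(a)\ge\log(|a-b|-r)>0$. ∎

This completes the proof of Theorem 1.

## 4. Complements

Nothing in this section is needed for Theorem 1.

### The special sets of [2]

Proposition 2.3 of [2] states that $M(K)=1$ if $K=Q^{-1}([-2,2])$ or $K=\{|Q|\le1\}$, with $Q$ monic. These sets have capacity one [4, Theorem 5.2.5], so this is a case of (e).

The proposition also states that $\mathscr C_n(K)=n$ infinitely often when $K=\{|Q|\le1\}$. For completeness, here is the argument of [2] in brief. The polynomial $p=Q^k+1$ has its zeros in $K$. Each of its critical values is $1$ or $1+v^k$, where $v$ is a critical value of $Q$. By Dirichlet's simultaneous approximation theorem, there are infinitely many $k$ such that $\operatorname{Re}v^k\ge0$ for all these $v$. For such $k$, the map $p:\Lambda_p\to B(0,1)$ is proper and unbranched, hence a covering of a disc. So $\Lambda_p$ has $\deg p$ components.

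### The bound in (a) is sharp

Fix $c\in(0,1)$. For any large $D$, choose $\alpha\in(0,\pi/3]$ with $D\sin(\alpha/4)=c$. The arc $L=\{De^{i\theta}:0\le\theta\le\alpha\}$ has capacity $c$ [4, Table 5.1]. The set $K=L\cup\{0\}$ has capacity $c$ and diameter $D$, and $U_L(0)=\log D$. By (4) and (a),
$$m(K)=M(K)=\frac{\log D}{\log(D/c)} .$$
This tends to $1$ as $D\to\infty$. So $M(K)$ cannot be bounded away from $1$ in terms of the capacity alone.

### The limit always exists

Ghosh and Ramachandran ask which features of $K$, besides capacity, determine $m(K)$ and $M(K)$. For $c\ge1$ both equal $1$. For $c<1$, the lower bound (4) turns out to be exact.

**Theorem 3.** *If $0<c<1$, then*
$$m(K)=M(K)=\sup_{L,\,a}\frac{U_L(a)}{U_L(a)-\log c(L)} .$$
*The supremum is over compact $L\subset K$ with $c(L)>0$ and points $a\in K$ with $U_L(a)>0$. It is taken to be $0$ if there is no such pair.*

We use one more standard fact: $U_L=\log c(L)$ almost everywhere with respect to any measure of finite energy on $L$ [4, Theorems 3.2.3 and 3.3.4]. The upper bound refines the weak-limit argument of [2, Theorem 2.1(a)].

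**Proof.** By (4), $m(K)$ is at least the supremum. It remains to show that $t=M(K)$ is at most the supremum, and we may assume $t>0$.

Along a subsequence, choose $p_n\in\mathscr P_n(K)$ such that $\Lambda_{p_n}$ has $(t+o(1))n$ components. Select one zero in each component. Let $\lambda_n$ give mass $1/n$ to each selected zero. Let $\sigma_n$ give mass $1/n$ to each remaining zero, counted with multiplicity. Along a further subsequence, $\lambda_n\to\lambda$ and $\sigma_n\to\sigma$ weakly, where $\lambda$ and $\sigma$ have masses $t$ and $1-t$. Put
$$\mu=\lambda+\sigma,\qquad L=\operatorname{supp}\lambda,\qquad V(z)=\int\log|z-w|\,d\mu(w).$$

We claim that $V\ge0$ on $L$. Suppose $V(b)<0$. By monotone convergence, $\int\log(|b-w|+r)\,d\mu(w)<0$ for some $r>0$. The integrand is continuous, so the same inequality holds for $\lambda_n+\sigma_n$ when $n$ is large. Hence $B(b,r)\subset\Lambda_{p_n}$, and this disc contains at most one selected zero. It follows that $\lambda(B(b,r))=0$, so $b\notin L$. This proves the claim.

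The potential of $\sigma$ is bounded above on $K$. By the claim, the potential of $\lambda$ is therefore bounded below on $L$. So $\lambda$ has finite energy and $c(L)>0$. Let $a$ maximize the upper semicontinuous function $U_L$ on $K$. The kernel $\log|z-w|$ is bounded above on $K\times K$, so Fubini's theorem gives
$$0\le\int V\,d\nu_L=\int U_L\,d\lambda+\int U_L\,d\sigma\le t\log c(L)+(1-t)U_L(a).$$
Since $t\log c(L)<0$, we get $U_L(a)>0$ and $t\le U_L(a)/(U_L(a)-\log c(L))$. ∎
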